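# A short proof that the free splitting and free factor complexes are hyperbolic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapovich and Rafi showed that the free factor complex of $F_N$, $N\ge3$, is hyperbolic and that geodesics of the free splitting complex project close to geodesics. Their proof depends on the Handel–Mosher theorem that the free splitting complex is hyperbolic and that fold paths are quasigeodesics. We give a short proof that assumes neither fact. We represent a splitting by a finite subset of a Cayley tree and unfold it by breaking that set into clusters. This shows that every long loop in the free splitting complex can be shortened locally, and the same estimate controls the projection to the free factor complex.

## 1. Introduction

Let $F$ be a free group of rank $N\ge3$. We identify complexes with their 1-skeleta, with edges of length 1.

A vertex of the *free splitting complex* $FS$ is a nontrivial one-edge splitting of $F$ over the trivial group, taken up to equivariant isomorphism of Bass–Serre trees. Two distinct vertices are adjacent if they have a common two-edge refinement. A vertex of the *free factor complex* $FF$ is the conjugacy class $[A]$ of a nontrivial proper free factor. Two distinct vertices are adjacent if they have nested representatives.

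Define $\tau\colon FS\to FF$ by sending each splitting to the class of one of its vertex groups, and each edge at constant speed to a geodesic.

**Theorem.** *The complexes $FS$ and $FF$ are Gromov hyperbolic. There is a constant $H=H(N)$ such that, for all vertices $x,y$ of $FS$ and every geodesic $[x,y]$, the path $\tau([x,y])$ is within Hausdorff distance $H$ of every geodesic $[\tau(x),\tau(y)]$.*

### Previous proofs

Hyperbolicity of $FF$ is due to Bestvina and Feighn [BF1], who used folding paths in Outer space. Hyperbolicity of $FS$ is due to Handel and Mosher [HM1]. Kapovich and Rafi [KR] deduced from [HM1] both the hyperbolicity of $FF$ and the statement about $\tau$.

The simplest complete proof of the Theorem that I know combines [KR] with the sphere-surgery argument of Hilion and Horbez [HH]; see also [HaHe, §2]. Bestvina and Feighn [BF2, Appendix A] give a streamlined folding argument for $FS$, with some details omitted. See [HM2] for a recent account of the folding method.

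These proofs for $FS$ share one strategy. They construct combing diagrams, use them to define a projection to each fold or surgery path, and verify the retraction, Lipschitz and contraction axioms of Masur and Minsky [MM].

### What is new

The Theorem is known, and the contribution here is its proof. An element of $F$ is *primitive* if it belongs to a basis. For primitive $a$, let $Y_a$ be the set of vertices of $FS$ whose trees contain a point fixed by $a$. Every vertex of $FS$ lies in some $Y_a$. We derive the Theorem from the following statement.

**Shortening Proposition.** *Put $K=72N$. Let $x_0,\dots,x_L$ be an edge path in $FS$ with $L\ge K$ and $x_0,x_L\in Y_a$. Suppose that every subpath of length at most $K$ is geodesic. Then $x_0\ne x_L$, and there is $z\in Y_a$ with*
$$d(x_0,z)\le K\qquad\text{and}\qquad d(z,x_L)<L.$$

There are two main simplifications. First, clustering finite sets (§3) unfolds all the vertices of a path at once. This replaces combing diagrams, foldable maps and normal forms for spheres. Second, we stop unfolding as soon as some vertex has moved distance $30N$ (§4). One application of the triangle inequality then replaces the projections and the Masur–Minsky axioms. The earlier proofs also show that fold or surgery paths are unparameterized quasigeodesics. We neither need nor prove this.

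Several ideas are borrowed. The fact that neighbouring splittings acquire a common descendant under unfolding, so that paths shrink, underlies [HM1], [HH] and [BF2]. Lemma 2 is a version of it with a short counting proof. Our walls are one-dimensional versions of Dunwoody's tracks [D], and clustering is related to the deformations of Skora [Sk] and Hatcher [Ha]. Section 5 follows the push-forward idea of [KR]. No result from these papers is assumed.

### Tools

We use elementary Bass–Serre theory [Se], including the fact that a free factor of $F$ contained in a subgroup $A$ is a free factor of $A$. We also use three standard facts about a connected graph $G$, which need not be locally finite. Here $\delta$-hyperbolic means that each side of a geodesic triangle lies within $\delta$ of the other two.

**(A) Linear isoperimetric inequality** (Gromov; see [BH, III.H.2.9]). Fix $k$, and attach a 2-cell to $G$ along every closed edge path of length at most $k$. If every closed edge path of length $L$ can be contracted across at most $L$ cells, then $G$ is hyperbolic.

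**(B) Morse lemma** [BH, III.H.1.7]. Suppose that $G$ is $\delta$-hyperbolic and that $z_0,\dots,z_n$ satisfy $|i-j|\le d(z_i,z_j)\le K|i-j|$ for all $i,j$. Then every geodesic $[z_0,z_n]$ lies within $Q=Q(\delta,K)$ of $\{z_0,\dots,z_n\}$.

**(C) Guessing geodesics** ([Bo, Proposition 3.1]; see also [MS]). Suppose that each pair of vertices $\alpha,\beta$ is assigned a connected subgraph $\mathcal L(\alpha,\beta)$ containing them, and that for some constant $h$:

- $\mathcal L(\alpha,\beta)$ lies within $h$ of $\mathcal L(\alpha,\gamma)\cup\mathcal L(\gamma,\beta)$ for all $\alpha,\beta,\gamma$;
- $\operatorname{diam}\mathcal L(\alpha,\beta)\le h$ whenever $d(\alpha,\beta)\le1$.

Then $G$ is hyperbolic, and the Hausdorff distance between $\mathcal L(\alpha,\beta)$ and any geodesic $[\alpha,\beta]$ is bounded in terms of $h$.

## 2. Folds

An *$F$-tree* is a simplicial tree on which $F$ acts with finitely many edge orbits, so that no nontrivial element maps an edge to itself. It need not be minimal.

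Let $e$ be an edge of an $F$-tree $U$, and collapse all edges outside the orbit of $e$. If $F$ fixes no point of the result, then the result is a vertex of $FS$, which we call the splitting *defined by $e$*. Let $\sigma(U)$ be the set of splittings defined by edges of $U$. By the definition of adjacency,
$$\operatorname{diam}\sigma(U)\le1 .$$
The set $\sigma(U)$ is nonempty exactly when $F$ fixes no point of $U$. In that case the edges that define splittings are those of the minimal invariant subtree.

A *morphism* $f\colon U\to V$ of $F$-trees is an equivariant simplicial map that sends edges to edges. If $\sigma(V)$ is nonempty, then so is $\sigma(U)$.

We recall Stallings folds [St]. If $f$ is not injective, there are distinct edges $e_1=[v,w_1]$ and $e_2=[v,w_2]$ with the same image. They lie in different orbits, because edge stabilizers in $V$ are trivial. Identifying the first halves of $ge_1$ and $ge_2$, for all $g\in F$, gives an $F$-tree $\hat U$ with one new edge orbit. Collapsing the new orbit recovers $U$. Collapsing the second halves instead gives the *folded* tree $U'$, in which $ge_1=ge_2$.

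The tree $U'$ has one edge orbit fewer than $U$, the map $f$ factors through $U'$, and $\sigma(U)\cup\sigma(U')\subset\sigma(\hat U)$. By induction, every surjective morphism is a composition of folds and an isomorphism, and we obtain the following bound.

**Lemma 1.** *Let $U\to V$ be a surjective morphism, where $U$ has at most $k$ more edge orbits than $V$ and $k\ge1$. Then $d(y,z)\le k$ for all $y\in\sigma(U)$ and $z\in\sigma(V)$.* ∎

In particular $FS$ is connected, since a fixed Cayley tree admits a morphism onto any given splitting after collapsing some edge orbits and subdividing the others.

The next bound does not depend on the number of folds.

**Lemma 2.** *Let $V$ be a two-edge refinement of adjacent vertices $x,y$ of $FS$. Colour its edge orbits red and blue, and pull the colours back along a morphism $U\to V$. Suppose that no splitting is defined by both a red and a blue edge of $U$. Then every element of $\sigma(U)$ is within $3N$ of $x$.*

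*Proof.* Replace $U$ by its minimal subtree. The morphism is surjective, because $V$ is minimal.

Call a vertex *plain* if its stabilizer is trivial and all edges at it have the same colour. For $U$, and for each tree obtained while folding $U$ to $V$, put
$$c=\#\{\text{orbits of edges}\}-\#\{\text{orbits of plain vertices}\}.$$
We have $c\ge0$, because the quotient graph is connected and some vertex meets both colours.

*Step 1: initially $c\le3N-3$.* A vertex of valence 2 in $U$ has trivial stabilizer, and its two edges define the same splitting. By hypothesis it is therefore plain. So erasing all vertices of valence 2 leaves $E\ge c$ edge orbits. In the resulting quotient graph of groups, let $r_v$ be the rank of the group at $v$. Since $\deg v\ge3$ whenever $r_v=0$,
$$N-1=\sum_v\Big(\frac{\deg v}{2}-1+r_v\Big)\ge\sum_v\frac{\deg v}{6}=\frac E3 .$$

*Step 2: a fold never increases $c$. It decreases $c$ if it identifies two distinct vertices that both meet edges of the other colour.* Say the folded edges $[v,w_1]$ and $[v,w_2]$ are red. One edge orbit is lost. Vertices outside $Fw_1\cup Fw_2$ keep their stabilizers and their incident colours. If neither $w_1$ nor $w_2$ is plain, then no plain orbit is lost, so $c$ decreases. Otherwise we may assume that $w_2$ is plain.

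- If $w_1\in Fw_2$, all identifications take place within this one orbit, which meets no blue edge.
- If $w_1\notin Fw_2$, each vertex $gw_2$ is glued to the single vertex $gw_1$. The vertices of $Fw_1$ remain distinct and keep their stabilizers and incident colours.

In both cases at most one plain orbit is lost, and no two vertices that meet blue edges are identified.

*Step 3: fold in rounds.* Fold edges of one colour for as long as possible, then edges of the other colour, and so on, until $V$ is reached. Let $r$ be the number of nonempty rounds.

Consider a round other than the first or last, say a red one. No blue fold is available at its start, but one is available at its end. So the round identifies two vertices that meet blue edges, and it decreases $c$ by Step 2. By Step 1, $r-2\le3N-3$.

A red round does not change the tree obtained by collapsing all red edges. That tree has no global fixed point, because it maps to the tree of $x$ or of $y$. The same holds for blue rounds. Hence the trees before and after the $k$th round define a common splitting $y_k$. For any $z\in\sigma(U)$, consecutive terms of $z,y_1,\dots,y_r,x$ are at distance at most 1. Thus $d(z,x)\le r+1\le3N$. ∎

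## 3. Unfolding a path by clustering

Let $T$ be the Cayley tree of $F$ with respect to a basis, with edges of length 1.

A *wall* is a nonempty finite set $W\subset T$ containing no vertex. Its complement has two *sides*: points $p,q\notin W$ are on the same side when $|[p,q]\cap W|$ is even. A *wall system* is an $F$-invariant family $\mathcal W$ of disjoint walls, with finitely many orbits, in which each wall lies on one side of each other wall.

A wall system has a *dual tree* $D(\mathcal W)$. Its vertices are the *regions*, where two points outside the walls belong to the same region if they are on the same side of every wall. For a wall $W$ and a point $p\in W$, consider the two regions that meet at $p$. They lie on opposite sides of $W$, and on the same side as $W$ of every other wall. So this pair of regions does not depend on $p$, and we join them by an edge labelled $W$.

This graph is connected because $T$ is. Each edge separates it, since the edge labelled $W$ is the only one joining regions on opposite sides of $W$. No nontrivial element of $F$ preserves a nonempty finite subset of $T$. Thus $D(\mathcal W)$ is an $F$-tree. Discarding orbits of walls collapses the corresponding edges.

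For $t\ge0$, the *$t$-clusters* of a wall $W$ are the classes of the equivalence relation on $W$ generated by $d_T(p,q)\le t$. Write $\mathcal W^t$ for the family of all $t$-clusters of walls of $\mathcal W$.

**Lemma 3.** *If $\mathcal W$ is a wall system, then so is $\mathcal W^t$. For $s\le t$, inclusion of walls induces surjective morphisms $D(\mathcal W^s)\to D(\mathcal W^t)\to D(\mathcal W)$.*

*Proof.* Let $P\subset W$ and $P'\subset W'$ be distinct $t$-clusters. It suffices to show that points $p,q\in P$ with $d_T(p,q)\le t$ are on the same side of $P'$. The set $[p,q]\cap W'$ has diameter at most $t$, so it is either contained in $P'$ or disjoint from $P'$. If $W'\ne W$, it has even cardinality. If $W'=W$, it contains $p$ and is therefore disjoint from $P'$. In both cases $|[p,q]\cap P'|$ is even.

For the morphisms, send each wall to the larger wall containing it, and each region to the region containing it. ∎

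We apply this to all the splittings along a path. From now on put $C=3N$.

**Lemma 4.** *Let $x_0,\dots,x_L$ be an edge path in $FS$ with $L\ge1$ and $x_0,x_L\in Y_a$. There are an integer $m$ and nonempty finite sets $\Phi_n(i)$ of vertices of $FS$, for $0\le n\le m$ and $0\le i\le L$, with the following properties. Write*
$$\rho_n(i)=\max\{d(x_i,z):z\in\Phi_n(i)\}.$$

1. *$\Phi_0(i)=\{x_i\}$, and $\bigcup_i\Phi_m(i)$ has diameter at most 1.*
2. *The sets $\Phi_n(i)\cup\Phi_n(i+1)$ and $\Phi_n(i)\cup\Phi_{n+1}(i)$ have diameter at most 1.*
3. *If $i<L$ and $\rho_n(i)>C$, then $\Phi_n(i)\cap\Phi_n(i+1)\ne\emptyset$.*
4. *$\Phi_n(0)\subset Y_a$ and $\rho_n(L)\le C$. If $x_0=x_L$, then also $\rho_n(0)\le C$.*

*Proof.* Let $S_i$ be the tree of $x_i$, and give its edges colour $i$. Let $U_i$ be a two-edge refinement of $S_i$ and $S_{i+1}$. We identify the edges of $U_i$ with those of $S_i$ together with those of $S_{i+1}$.

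*Base vertices.* In any $F$-tree, $a$ has either an axis or a unique fixed vertex. Call this its characteristic set. A collapse maps the vertices of the characteristic set onto the vertices of the new characteristic set. Start with the fixed vertex $v_0\in S_0$, and alternately lift and project within characteristic sets. This gives vertices $u_i\in U_i$ and $v_i\in S_i$ such that $u_i$ maps to $v_i$ and to $v_{i+1}$. Since $x_L\in Y_a$, the vertex $v_L$ is the fixed vertex of $a$.

*The basis.* Let $A$ be the stabilizer of $v_L$. Either $F=A*B$, where $B$ fixes a neighbour of $v_L$, or $F=A*\langle b\rangle$, where $bv_L$ is a neighbour of $v_L$. Also, $a$ belongs to a basis of $A$. So $F$ has a basis $X$ containing $a$ such that
$$d(v_L,sv_L)\le2\qquad\text{for all } s\in X. \tag{3.1}$$
Let $T$ be the Cayley tree for $X$.

*The walls.* For $s\in X$, we place marks in the interior of the edge $[1,s]$ of $T$. There is one mark of colour $i$ for each edge of $[v_i,sv_i]$, and the mark is labelled by that edge. First place the marks of colour 0 in order. Having placed colour $i$, insert colour $i+1$ so that the marks of these two colours occur in the order of their labels along $[u_i,su_i]$. This is possible because $[u_i,su_i]$ collapses onto both $[v_i,sv_i]$ and $[v_{i+1},sv_{i+1}]$.

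These conditions are open. We may therefore assume that the positions in $(0,1)$ of all the marks, together with 1, are linearly independent over $\mathbb Q$. Extend the marks and labels equivariantly to $T$. For each edge of $S_i$, take the set of marks of colour $i$ with that label, and let $\mathcal W_i$ be the family of these sets. Edge stabilizers are trivial, so each such set contains at most one mark from each orbit. In particular it is finite.

There is an equivariant map $T\to U_i$ that sends $[1,s]$ homeomorphically onto $[u_i,su_i]$, or to a point if $su_i=u_i$, and sends each mark of colour $i$ or $i+1$ to the midpoint of its label. It is surjective because $U_i$ is minimal. The members of $\mathcal W_i\cup\mathcal W_{i+1}$ are the preimages of the midpoints. Their sides are the preimages of the half-trees bounded by those midpoints. Hence $\mathcal W_i\cup\mathcal W_{i+1}$ is a wall system, and
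$$D(\mathcal W_i\cup\mathcal W_{i+1})=U_i,\qquad D(\mathcal W_i)=S_i .$$

*The sets $\Phi_n(i)$.* List the finitely many distances between two, possibly equal, marks of a common wall as $t_0>\dots>t_m=0$. Put
$$\Phi_n(i)=\sigma\big(D(\mathcal W_i^{t_n})\big).$$
This set is nonempty because $D(\mathcal W_i^{t_n})$ maps to $S_i$. We check the four properties.

(1) At scale $t_0$, each wall is a single cluster. At scale 0, each cluster is a single mark, so $\Phi_m(i)\subset\sigma(T)$.

(2) By Lemma 3, the tree $U=D(\mathcal W_i^{t_n}\cup\mathcal W_{i+1}^{t_n})$ is defined, and $\Phi_n(i)\cup\Phi_n(i+1)=\sigma(U)$. This gives the first bound.

The distance between marks at positions $\theta,\theta'$ lies in $\pm\theta\pm\theta'+\mathbb Z$. So distinct pairs of marks in one wall are at distinct distances. In passing from $t_n$ to $t_{n+1}$, the number of clusters in a wall therefore increases by at most one. Since $\mathcal W_i$ is a single orbit of walls, this number is the number of edge orbits of the dual tree. Lemmas 3 and 1 give the second bound.

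(3) Apply Lemma 2 to the morphism $U\to U_i$ given by Lemma 3.

(4) The edge $[1,a]$ carries no mark of colour 0. So $a$ fixes the region of $\mathcal W_0^{t_n}$ containing 1, and $\Phi_n(0)\subset Y_a$. By (3.1), there are at most $2N$ orbits of marks of colour $L$. Lemma 1, applied to $D(\mathcal W_L^{t_n})\to S_L$, gives $\rho_n(L)\le2N\le C$. If $x_0=x_L$, then $v_0$ and $v_L$ are both the fixed vertex of $a$, and the same count applies to colour 0. ∎

## 4. Shortening

*Proof of the Shortening Proposition.* Note that $K=24C$. Apply Lemma 4. By property (2),
$$|\rho_{n+1}(i)-\rho_n(i)|\le1,\qquad|\rho_n(i+1)-\rho_n(i)|\le2 .$$
By property (1), we have $\rho_0\equiv0$ and
$$24C=d(x_0,x_K)\le\rho_m(0)+1+\rho_m(K).$$
So there is a time $n$ at which $\max_i\rho_n(i)=10C$. Fix this $n$ and drop it from the notation.

Choose $p$ with $\rho(p)=10C$. Let $j>p$ be the first index with $\rho(j)\le C$. It exists by property (4), and $j-p\ge9C/2$. Let $i\ge0$ be the least index such that
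$$j-i\le K\qquad\text{and}\qquad\rho(k)>C\ \text{ for all } i<k<j .$$
Put $\ell=j-i$. Then $\ell\ge\min(K,\,j-p)\ge9C/2$. Since $\ell\le K$, we also have $d(x_i,x_j)=\ell$.

Fix $z\in\Phi(i)$. For $i<k<j$, properties (2) and (3) show that every vertex of $\Phi(k-1)$ is within distance 1 of a vertex of $\Phi(k)\cap\Phi(k+1)$. Starting from $z$, we can thus advance two indices per step, and reach $\Phi(j)$ in at most $\lceil\ell/2\rceil$ steps. Therefore
$$d(z,x_j)\le\lceil\ell/2\rceil+C<\ell . \tag{4.1}$$
The triangle inequality now gives
$$10C\ \ge\ \rho(i)\ \ge\ d(x_i,z)\ \ge\ \lfloor\ell/2\rfloor-C\ >\ C . \tag{4.2}$$
The strict inequalities hold because $\lfloor\ell/2\rfloor\ge9C/4-1/2>2C$.

By (4.2), we have $\ell<K$ and $\rho(i)>C$. If $i$ were positive, then $i-1$ would also satisfy the conditions defining $i$. Hence $i=0$ and $\ell=j$.

Since $\rho(0)>C$, property (4) gives $x_0\ne x_L$. It also gives $z\in Y_a$. Finally, $d(x_0,z)\le10C\le K$, and (4.1) gives $d(z,x_L)<j+(L-j)=L$. ∎

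**Corollary 5.** *The complex $FS$ is $\delta$-hyperbolic for some $\delta=\delta(N)$.*

*Proof.* The base vertex of a closed edge path lies in some $Y_a$. By the Shortening Proposition, every closed edge path of length at least $K$ therefore has a nongeodesic subpath of length at most $K$. Replacing this subpath by a geodesic shortens the path, and moves it across one loop of length at most $2K$. By induction on length, (A) applies with $k=2K$. ∎

**Corollary 6.** *There is $Q=Q(N)$ such that, for every primitive $a$, every geodesic with endpoints in $Y_a$ lies within $Q$ of $Y_a$.*

*Proof.* Let $x,y\in Y_a$, and put $z_0=x$. If $d(z_k,y)\ge K$, apply the Shortening Proposition to a geodesic from $z_k$ to $y$ to obtain $z_{k+1}\in Y_a$. If $0<d(z_k,y)<K$, put $z_{k+1}=y$. Each step has length at most $K$ and reduces the distance to $y$ by at least 1. So the sequence ends at $y$, and $|k-l|\le d(z_k,z_l)\le K|k-l|$ for all $k,l$. Apply (B). ∎

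## 5. The free factor complex

We first check that
$$d\big(\tau(x),[\langle a\rangle]\big)\le3\qquad\text{for all } x\in Y_a . \tag{5.1}$$
Let $A$ be the vertex stabilizer of $x$ containing $a$. If $\tau(x)=[A]$, the distance is at most 1. Otherwise $F=A*B$ and $\tau(x)=[B]$. For a basis element $b$ of $B$, use the chain $\langle a\rangle\le\langle a,b\rangle\ge\langle b\rangle\le B$. Its terms are proper free factors because $N\ge3$.

A two-edge splitting has a nontrivial vertex group, again because $N\ge3$. So any two adjacent vertices of $FS$ lie in a common $Y_a$, and (5.1) shows that $\tau$ is 6-Lipschitz. Combining this with Corollary 6 and (5.1), we get
$$\operatorname{diam}\tau([x,y])\le M:=12Q+6\qquad\text{whenever } x,y \text{ lie in a common } Y_a . \tag{5.2}$$

For each vertex $\alpha=[A]$ of $FF$, choose a splitting $x_\alpha$ of the form $F=A*B$. By (5.1), applied to a basis element of $A$, there is an edge path $\eta_\alpha$ of length at most 4 from $\alpha$ to $\tau(x_\alpha)$. Choose geodesics $[x_\alpha,x_\beta]$ and put
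$$\mathcal L(\alpha,\beta)=\eta_\alpha\cup\tau([x_\alpha,x_\beta])\cup\eta_\beta .$$
This is a connected subgraph containing $\alpha$ and $\beta$. In particular, $FF$ is connected.

The first condition of (C) holds with constant $6\delta$, because $FS$ is $\delta$-hyperbolic and $\tau$ is 6-Lipschitz. For the second, suppose that $d(\alpha,\beta)\le1$, and let $a$ be a basis element of the smaller of two nested representatives. Then $x_\alpha,x_\beta\in Y_a$, so $\operatorname{diam}\mathcal L(\alpha,\beta)\le M+8$ by (5.2).

By (C), the complex $FF$ is hyperbolic, and $\mathcal L(\alpha,\beta)$ is within a Hausdorff distance $H_0=H_0(N)$ of every geodesic $[\alpha,\beta]$.

Finally, let $[x,y]$ be any geodesic between vertices of $FS$, and put $\alpha=\tau(x)$ and $\beta=\tau(y)$. The splittings $x$ and $x_\alpha$ share a vertex group, so they lie in a common $Y_a$. By (5.2), $\tau([x,x_\alpha])$ has diameter at most $M$, and so does $\tau([y,y_\beta])$.

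Each side of the geodesic quadrilateral with corners $x,x_\alpha,y_\beta,y$, where $y_\beta$ denotes the chosen splitting $x_\beta$, lies within $2\delta$ of the other three. Hence $\tau([x,y])$ and $\tau([x_\alpha,x_\beta])$ are at Hausdorff distance at most $12\delta+M$. It follows that $\tau([x,y])$ is within Hausdorff distance
$$H=12\delta+M+4+H_0$$
of every geodesic $[\tau(x),\tau(y)]$. Together with Corollary 5, this proves the Theorem. ∎
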